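\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\lp}{\underline p}
\newcommand{\up}{\bar p}

\title{Prior-Free Delegation with Arbitrary Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal delegates to an informed agent and ranks randomized mechanisms by their worst-case payoff over all state distributions. We solve this problem for arbitrary continuous ideal actions on any compact connected state space, with no monotonicity, sign, or crossing restriction. The optimal mechanism and its guarantee are explicit. The worst-case loss equals the supremum of the variance of the principal's ideal action over the priors under which she would ignore the agent. The solution extends from quadratic to Bregman losses. For several decisions with increasing ideal actions, we give a necessary and sufficient condition for separate delegation to be optimal. When it fails, linking can reduce the loss by an arbitrarily large factor.
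\end{abstract}

\section{Introduction}

A principal who cannot say which circumstances are likely must still decide how much discretion to give an informed agent. \citet{MNZ} solve this problem when both players' ideal actions are smooth and increasing and the bias is monotone and vanishes at most once. Many conflicts of interest do not have this shape. A manager may agree with the owner when demand is very weak or very strong, yet overinvest in between. A regulator may be too strict in some conditions and too lenient in others. The principal may not even know in which direction the agent leans.

We keep their objective and their class of mechanisms, and ask only that ideal actions be continuous on a compact connected state space. The bias may oscillate and change sign infinitely often. Ideal actions need not be monotone. The state may have several components, so the bias can itself be private information.

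Our main result gives a robustly optimal mechanism and its guarantee. Preferences enter only through two monotone envelopes. For each action $z$, these record the lowest ideal action of the principal among states in which the agent wants more than $z$, and the highest among states in which he wants less. The envelopes generate a two-parameter family of priors. Against each of them, no mechanism improves on a constant action, so the variance of the principal's ideal action is a lower bound on her loss. We show that the supremum of these bounds is attained by a mechanism, which can be read off from the same family.

The argument uses only that expected loss is a convex function of the ideal action minus an affine one. It therefore covers Bregman losses as well. It also identifies a limit of simple implementation. Lotteries over delegation sets are known to be optimal when the bias is nonnegative and monotone. We show that they can fail to be optimal once the bias is not monotone.

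We then turn to several decisions. \citet{MNZ} prove that separate delegation is optimal when the decisions are rescaled copies of one another, and leave the other cases open. We characterize exactly when it is optimal. With overlapping ranges of ideal actions, the answer depends only on the atoms at the two ends of the one-dimensional worst-case priors. With constant biases and a common range for the principal, separation is optimal if and only if all nonzero biases have the same magnitude.

\medskip
\textbf{Literature Review.}
The delegation problem goes back to \citet{Holmstrom}. \citet{AM} treat general biases under a known prior and determine when the agent is of no value to the principal. Randomized mechanisms are studied by \citet{KM}, \citet{KMS}, and \citet{Kleiner}, whose convex representation of incentives we use.

The closest papers are \citet{MNZ} and its successor, \citet{He}. The latter solves the prior-free problem for a constant bias, for an upward bias of unknown size, and for nonnegative monotone biases, and implements the optimum with random delegation sets. \citet{Jia} treats a constant bias and a known mean. All three use worst-case priors with an exponential tail, whose hazard rate is the reciprocal of the bias. We take that idea from them. Distributions determined by their tail means also appear in \citet{AY}. What is new here is the use of two envelopes, the choice of where the tail starts and ends, and the proof that the resulting bound is always tight. \citet{Frankel14} and \citet{AGH} study uncertainty about the agent's utility function.

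Gains from linking decisions under a known prior are shown by \citet{KoM} and \citet{Frankel16}. Our example of a large gain uses the observation of \citet{Battaglini} that the players agree in directions orthogonal to the bias. \citet{Carroll} proves that separation is robustly optimal in screening with transfers. Our sufficiency proof adapts his idea of coupling the dimensions through a common random clock.

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} solves it for one decision, and Section~\ref{sec:multi} studies several decisions. Proofs are in Appendix~\ref{app}.

\section{Model}\label{sec:model}

An agent (he) observes a state $\theta$ in a compact connected metric space $\Theta$. A principal (she) controls an action $a\in\R$. Their ideal actions $y_A,y_P:\Theta\to\R$ are continuous, and player $j$ has utility $-(a-y_j(\theta))^2$. The bias is $b=y_A-y_P$. The range of $y_P$ is an interval $P=[\lp,\up]$, which we take to be nondegenerate.

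A mechanism $m$ is a Borel kernel that assigns to each report a lottery with mean $\mu$ and finite variance $\tau$.\footnote{The optimal mechanism in Theorem~\ref{thm:main} can use the two actions $\mu\pm\sqrt\tau$. Any action interval that extends $P$ by half its length on each side therefore suffices.} It is incentive compatible if truthful reporting is optimal in every state, in which case the agent reports truthfully. Let $\mathcal M$ be the set of such mechanisms. For a Borel probability distribution $F$ on $\Theta$, the principal's payoff is
\[
V(m,F)=-\int\big[\tau(\theta)+(\mu(\theta)-y_P(\theta))^2\big]\,dF(\theta).
\]
A mechanism is \emph{robustly optimal} if it maximizes $\inf_F V(m,F)$ over $\mathcal M$. We refer to $-\inf_FV(m,F)$ as its worst-case loss, and think of $F$ as chosen by Nature.

\section{Main Results}\label{sec:main}

We begin with incentives and with the priors that yield lower bounds. We then state the general solution, specialize it to increasing ideal actions, and extend it beyond quadratic loss.

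\subsection{Incentive Compatibility and Pooling Priors}

A player with ideal action $t$ loses $t^2-\ell(t)$ from a lottery, where $\ell(t)=2\mu t-\mu^2-\tau$. The lines that arise in this way are exactly those lying weakly below the parabola $t^2$. Write $\ell_\theta$ for the line assigned to report $\theta$. Taking $u=\sup_\theta\ell_\theta$ gives the standard characterization of incentives.

\begin{lemma}\label{lem:ic}
A mechanism is incentive compatible if and only if there is a convex $u:\R\to\R$ with $u(t)\le t^2$ such that, for every $\theta$, the line $\ell_\theta$ supports $u$ at $y_A(\theta)$.
\end{lemma}

Call $F$ a \emph{pooling prior} if a constant action maximizes $V(\cdot,F)$ over $\mathcal M$. Under a pooling prior, every mechanism loses at least $\operatorname{Var}_F(y_P)$. A pair $(m^*,F^*)$ is a \emph{saddle point} if $V(m^*,F)\ge V(m^*,F^*)\ge V(m,F^*)$ for all $F$ and all $m\in\mathcal M$.

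\subsection{The Robust Mechanism under Arbitrary Bias}

For $z\in P$, define the envelopes
\[
L(z)=\inf\big(\{z\}\cup\{y_P(\theta):y_A(\theta)>z\}\big),\qquad
R(z)=\sup\big(\{z\}\cup\{y_P(\theta):y_A(\theta)<z\}\big).
\]
Both are nondecreasing. The \emph{effective biases} are $b_+(z)=z-L(z)$ and $b_-(z)=R(z)-z$. They are nonnegative, and both can be positive at the same point. With the conventions $1/0=\infty$ and $e^{-\infty}=0$, set for $z,y\in P$
\[
G(z,y)=\exp\Big(-\int_z^y\frac{dt}{b_+(t)}\Big)\ \text{ if }z\le y,\qquad
G(z,y)=\exp\Big(-\int_y^z\frac{dt}{b_-(t)}\Big)\ \text{ if }z\ge y,
\]
and
\begin{equation}\label{eq:phiy}
\phi_y(z)=G(z,y)\,b_+(y)\,b_-(y)+
\begin{cases}
\int_z^y b_+(t)G(z,t)\,dt,&z\le y,\\[1mm]
\int_y^z b_-(t)G(z,t)\,dt,&z\ge y.
\end{cases}
\end{equation}

This expression is a variance. Suppose $z\le y$, and let Nature move a pointer upward from $z$. Let $\zeta$ be the first zero of $b_+$ in $[z,y]$, or $y$ if there is none. At $t<\zeta$ the pointer stops with hazard rate $1/b_+(t)$, and the principal's ideal action is then $L(t)$. If the pointer reaches $\zeta$, her ideal action is drawn from $\{L(\zeta),R(\zeta)\}$ with mean $\zeta$. For $z>y$ the pointer moves downward, using $b_-$ and $R$. The resulting distribution $Q_{z,y}$ has mean $z$ and variance $\phi_y(z)$.

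Now define
\[
\phi(z)=\sup_{y\in P}\phi_y(z),\qquad v(z)=z^2+\phi(z),\qquad w=\sup_{z\in P}\phi(z).
\]
We will show that $v$ is convex with finite slopes at the endpoints of $P$. Extend it affinely to $\R$ using those slopes. The mechanism $m^*$ assigns to $\theta$ the tangent to $v-w$ at $x=y_A(\theta)$, that is,
\begin{equation}\label{eq:mech}
\mu^*(\theta)=\tfrac12v'(x),\qquad
\tau^*(\theta)=w+x^2-v(x)-(\mu^*(\theta)-x)^2 .
\end{equation}
At a kink we use the left derivative if $b(\theta)\ge0$ and the right derivative otherwise.

\begin{theorem}\label{thm:main}
For any continuous ideal actions $y_A$ and $y_P$:
\begin{enumerate}
\item[(i)] The mechanism $m^*$ is incentive compatible and robustly optimal. Its worst-case loss is $w$.
\item[(ii)] $w=\sup\{\operatorname{Var}_F(y_P):F\text{ is a pooling prior}\}$.
\item[(iii)] If $y_A$ is one-to-one, this supremum is attained, and every maximizer forms a saddle point with $m^*$.
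\item[(iv)] Every robustly optimal mechanism gives each type with $y_A(\theta)\in P$ at least his payoff under $m^*$.
\end{enumerate}
\end{theorem}

The construction has a geometric explanation. Raise the line of a lottery by $w$. The principal loses at most $w$ from that lottery exactly when her ideal action lies where the raised line is above the parabola. Types above $z$ receive steeper lines than type $z$ does, and types below $z$ receive flatter ones. The raised line of type $z$ must therefore be above the parabola on all of $[L(z),R(z)]$. The function $v$ is the least convex function whose tangents meet this requirement. Its largest height above the parabola is the loss that the principal must accept.

Neither connectedness nor the hypothesis in (iii) can be dropped.\footnote{With two states $(y_P,y_A)=(0,0.7)$ and $(1,1.7)$, only degenerate priors are pooling, yet the principal's worst-case loss is positive. For (iii), take $\Theta=[-1,1]$, $y_P=\theta$ and $y_A=1-\theta^2$. Then $w=1$. The only prior with variance one is uniform on $\{-1,1\}$, and against it the menu $\{-1,1\}$ can achieve zero loss. No saddle point exists.}

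\begin{example}[Bias of unknown sign]
Let $y_P=\theta_1\in[0,1]$ and $y_A=\theta_1+\theta_2$ with $\theta_2\in[-\kappa,\lambda]$. Assume $0\le\kappa\le\lambda$ and $0<\kappa+\lambda\le1$. Then $b_+(z)=\min\{z,\lambda\}$ and $b_-(z)=\min\{1-z,\kappa\}$. For $y=1-\kappa$,
\[
\phi_y(z)=\begin{cases}
z(2d-z),&z\le\lambda,\\
\lambda^2-\lambda(\lambda-\kappa)e^{-(y-z)/\lambda},&\lambda\le z\le y,\\
(1-z)(z-y+\lambda),&z\ge y,
\end{cases}
\qquad d=\lambda-\frac{\lambda-\kappa}{2}\,e^{-(1-\kappa-\lambda)/\lambda}.
\]
The tangents of $z^2+\phi_y(z)$ lie above the parabola on $[L(z),R(z)]$. Step~4 in the proof of Theorem~\ref{thm:main} then shows that $\max\phi_y$ can be guaranteed, so $w=d^2$. For $\kappa=0$ this is the value in \citet{He}. For $\kappa=\lambda$ it is $\lambda^2$, the loss from full delegation.
\end{example}

\subsection{The Robust Mechanism under Increasing Ideal Actions}\label{sec:incr}

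Suppose now that $\Theta=[0,1]$ and both ideal actions are strictly increasing. The bias remains arbitrary. For $z\in P$, let $\vartheta(z)$ be the state in which $y_A$ is closest to $z$, and put $\hat b(z)=z-y_P(\vartheta(z))$. Starting from $z$, move in the direction given by the sign of $\hat b(z)$. Let $\zeta(z)$ be the first zero of $\hat b$ that is reached, or the endpoint of $P$ if there is none.

Define a prior $F_z$ as follows. The pointer moves from $z$ to $\zeta(z)$. It stops at $t$ with hazard rate $1/|\hat b(t)|$ and then selects the state $\vartheta(t)$. If it reaches $\zeta(z)$, it selects $y_P^{-1}(\zeta(z))$. We call $\vartheta(z)$ the \emph{first state} and $y_P^{-1}(\zeta(z))$ the \emph{last state} of $F_z$.

\begin{corollary}\label{cor:incr}
With strictly increasing ideal actions,
\[
\phi(z)=\int_z^{\zeta(z)}\hat b(t)\exp\Big(-\int_z^t\frac{ds}{\hat b(s)}\Big)dt .
\]
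For every maximizer $z$ of $\phi$, the pair $(m^*,F_z)$ is a saddle point. Under $m^*$ the principal loses exactly $w$ at each state with $y_A(\theta)\in P$.
\end{corollary}

For a monotone bias, $w$ is the value found in Theorems 1 and 2 of \citet{MNZ}. The mechanisms can differ where the guarantee is slack: theirs may accommodate the agent there, while $m^*$ holds the loss at $w$.

A \emph{random delegation rule} draws a nonempty closed set of actions and lets the agent pick his favorite from it. \citet{He} obtain optimal rules of this form for nonnegative monotone biases. Their conclusion does not extend to all positive biases.

\begin{proposition}\label{prop:sets}
There are continuously differentiable, strictly increasing ideal actions with $b>0$ for which no random delegation rule is robustly optimal.
\end{proposition}

\subsection{The Robust Mechanism under Bregman Losses}

Return to the general state space. Let $\Phi:\R\to\R$ be strictly convex and differentiable, with $\Phi(t)/|t|\to\infty$ as $|t|\to\infty$. Suppose a player with ideal action $t$ loses $\Phi(t)-\Phi(a)-\Phi'(a)(t-a)$ from action $a$, and allow all lotteries with finite expected loss. Quadratic loss is the case $\Phi(t)=t^2$.

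A lottery now yields the loss $\Phi(t)-\ell(t)$, where $\ell$ is an average of tangents to $\Phi$. Conversely, every line $\ell(t)=st-c$ below $\Phi$ comes from a lottery. Mix equally the tangents with slopes $s\pm r$, where $r\ge0$ solves $\Phi^*(s+r)+\Phi^*(s-r)=2c$ and $\Phi^*$ is the convex conjugate. Lemma~\ref{lem:ic} thus holds with $\Phi$ in place of the parabola.

\begin{proposition}\label{prop:bregman}
Let $v(z)=\sup_y\int\Phi\,dQ_{z,y}$ and $w=\sup_P(v-\Phi)$, and let $m^*$ assign tangents to $v-w$ as before. Then Theorem~\ref{thm:main} holds with $\mathbb E_F\Phi(y_P)-\Phi(\mathbb E_Fy_P)$ in place of the variance.
\end{proposition}

The family $Q_{z,y}$ does not depend on $\Phi$. The loss function affects only which member Nature prefers.

\section{Optimality of Separate Delegation}\label{sec:multi}

There are now $n$ decisions, $\Theta=[0,1]^n$, and player $j$ loses $\sum_i(a_i-y_{j,i}(\theta_i))^2$. Each $y_{j,i}$ is continuous and strictly increasing. Nature may choose any joint distribution, and each decision may depend on all reports. Lemma~\ref{lem:ic} holds with affine functions on $\R^n$ and the paraboloid $|t|^2$.

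Let $W$ be the infimum of worst-case losses over incentive-compatible mechanisms. Treating the decisions separately gives at best $\sum_iw_i$, so separate delegation is robustly optimal exactly when $W=\sum_iw_i$. A decision with identically zero bias does not affect $W$. It can be delegated freely, and once Nature fixes its state, any loss in it acts like added variance elsewhere. We discard such decisions, so every $w_i$ is positive.

Dimension $i$ is \emph{overlapping} if the ranges of $y_{A,i}$ and $y_{P,i}$ share a nondegenerate interval. In that case, for a maximizer $z_i$ of $\phi_i$, let $\alpha_i(z_i)$ and $\omega_i(z_i)$ be the probabilities that $F_{i,z_i}$ gives to its first and last states. In a non-overlapping dimension the bias has a strict sign. There we set $(\theta^0_i,\theta^1_i)=(0,1)$ if it is positive and $(1,0)$ if it is negative.

\begin{theorem}\label{thm:multi}
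Separate delegation is robustly optimal if and only if one of the following holds.
\begin{enumerate}
\item[(a)] Every dimension is overlapping, and there are maximizers $z_i$ of $\phi_i$ such that
\[
\alpha_1(z_1)=\dots=\alpha_n(z_n),
\]
and $\omega_i(z_i)=\min_j\omega_j(z_j)$ for every $i$ whose last state has nonzero bias.
\item[(b)] No dimension is overlapping, and the segments $[y_P(\theta^0),y_A(\theta^0)]$ and $[y_P(\theta^1),y_A(\theta^1)]$ in $\R^n$ intersect.
\end{enumerate}
\end{theorem}

Under (a), Nature can run all the pointers on one clock. They leave their first states together, and none sits at a last state with nonzero bias while another is still moving. If this timing is impossible, the principal can use a decision that is pooled to provide incentives in one that is not.

No symmetry across decisions is needed. For instance, (a) always holds if each bias vanishes at both ends of its state space. With constant biases, however, symmetry is necessary.

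\begin{corollary}\label{cor:const}
Let $y_{P,i}=\theta_i$ and $y_{A,i}=\theta_i+\lambda_i$. Separate delegation is robustly optimal if and only if all nonzero $|\lambda_i|$ are equal.
\end{corollary}

\begin{example}[Unbounded gain from linking]
Let $y_P=(\theta_1,\varepsilon\theta_2)$ and $y_A=y_P+(1,1/\varepsilon)$ with $0<\varepsilon<1$. Separate delegation loses $(1+\varepsilon^2)/4$. Instead, let the agent choose from the line through $(1/2,\varepsilon/2)$ orthogonal to $(1,1/\varepsilon)$. He picks the projection of $y_P$ on this line. The principal loses $(\theta_1+\theta_2-1)^2/(1+\varepsilon^{-2})\le\varepsilon^2$.
\end{example}

\section{Conclusion}

Prior-free delegation of a single decision has an explicit solution for all continuous ideal actions. Nature's best option is to choose, exactly or approximately, a prior under which the agent's information cannot be used. With several decisions and increasing ideal actions, separation is optimal precisely when these priors can be synchronized. We have not determined the best linked mechanism when they cannot. Disconnected state spaces and losses outside the Bregman class also remain open.

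\appendix
\section{Proofs of the Main Results}\label{app}

\subsection{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:bregman}}

We work with a general $\Phi$ and argue for $z\le y$. The case $z\ge y$ follows by reflection, which exchanges $(L,b_+)$ with $(R,b_-)$.

The function $L$ is nondecreasing and right-continuous, so $b_+$ is lower semicontinuous. Hence $\{b_+>0\}$ is open in $P$, the first zero $\zeta$ is well defined, and $1/b_+$ is bounded on compact subsets of $\{b_+>0\}$.

\paragraph{Step 1: The distributions $Q_{z,y}$.}
For Lipschitz $f$ and $z\le z'\le\zeta$, integration by parts gives
\begin{equation}\label{eq:ibp}
f(z)=\int_z^{z'}\big[f(t)-b_+(t)f'(t)\big]\frac{G(z,t)}{b_+(t)}\,dt+G(z,z')f(z').
\end{equation}
At $z'=\zeta$ this follows by a limit from the left. Taking $f=1$ and $f(t)=t$ shows that $Q_{z,y}$ is a probability distribution on $P$ with mean $z$. Taking $f(t)=t^2$ shows that its variance is $\int_z^\zeta b_+G\,dt+G(z,\zeta)b_+(\zeta)b_-(\zeta)$. This equals \eqref{eq:phiy}. Indeed, if $\zeta<y$, then $b_+(t)\le t-\zeta$ for $t\ge\zeta$, so $G(z,t)=0$ for $t>\zeta$.

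Put $v_y(z)=\int\Phi\,dQ_{z,y}$. By Jensen's inequality $v_y\ge\Phi$, with equality at both endpoints of $P$. If $z\le z'\le y$ and $b_+>0$ on $[z,z']$, then for every line $\ell$,
\begin{equation}\label{eq:rec}
(v_y-\ell)(z)=\int_z^{z'}(\Phi-\ell)(L(t))\frac{G(z,t)}{b_+(t)}\,dt+G(z,z')\,(v_y-\ell)(z').
\end{equation}

\paragraph{Step 2: Each $v_y$ is convex.}
By \eqref{eq:rec}, $v_y$ is continuous on $[\lp,y]$ wherever $b_+>0$. Suppose $b_+(z_0)=0$ with $z_0\le y$. Then $Q_{z,y}$ is supported weakly below $z_0$ if $z<z_0$, and weakly above $z_0$ if $z_0<z\le y$. Its mean is $z$, so it converges to the point mass $Q_{z_0,y}$ as $z\to z_0$. Together with reflection, this shows that $v_y$ is continuous on $P$.

A continuous function is convex if it has a local supporting line at every interior point. Take an interior $z_0\le y$. If $v_y(z_0)=\Phi(z_0)$, the tangent to $\Phi$ supports $v_y$. Otherwise $b_+(z_0)>0$. Let $\ell$ be the line through
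\begin{equation}\label{eq:support}
\big(L(z_0),\Phi(L(z_0))\big)\quad\text{and}\quad\big(z_0,v_y(z_0)\big).
\end{equation}
Then $\Phi-\ell$ is nonnegative below $L(z_0)$ and nonpositive on $[L(z_0),z_0]$.

For $z$ slightly below $z_0$, apply \eqref{eq:rec} on $[z,z_0]$. The integrand is nonnegative, so $v_y(z)\ge\ell(z)$. For $z\le y$ slightly above $z_0$, apply \eqref{eq:rec} on $[z_0,z]$. By right-continuity $L(t)\in[L(z_0),z_0]$, so the integrand is nonpositive, and again $v_y(z)\ge\ell(z)$. If $z_0=y$, then $\ell$ is the chord of $\Phi$ over $[L(y),R(y)]$, and the reflected argument covers the right side.

Thus $v_y$ is convex and the line \eqref{eq:support} supports it. It follows that $v=\sup_yv_y$ is convex and continuous on $P$. Since $v\ge\Phi$ with equality at the endpoints, its slopes lie in $\Phi'(P)$.

\paragraph{Step 3: The tangents of $v$.}
We claim that at each interior point $z$ where $v$ is differentiable, its tangent lies weakly above $\Phi$ on $[L(z),R(z)]$.

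Suppose first that $v(z)=\Phi(z)$. If $b_+(z)>0$, then $Q_{z,y}$ is nondegenerate for $y>z$, which gives $v_y(z)>\Phi(z)$. So $b_+(z)=0$, and likewise $b_-(z)=0$. The claim is then trivial.

Now suppose $v(z)>\Phi(z)$. Choose $y_k$ with $\Phi(z)<v_{y_k}(z)\to v(z)$. After passing to a subsequence and reflecting, assume $y_k\ge z$, so that $L(z)<z$. The supporting lines \eqref{eq:support} converge to the line $\ell$ through $(L(z),\Phi(L(z)))$ and $(z,v(z))$. This line lies below $v$, so it is the tangent. The chord of $\Phi$ over $[L(z),R(z)]$ agrees with $\ell$ at $L(z)$. At $z$ it takes the value $v_z(z)\le\ell(z)$. Hence $\ell$ lies above the chord on the whole interval, which proves the claim.

\paragraph{Step 4: The principal's guarantee.}
Each tangent of $v-w$ lies below $\Phi$ on $P$ and has slope in $\Phi'(P)$. It therefore lies below $\Phi$ on $\R$. By Lemma~\ref{lem:ic}, $m^*$ is feasible and incentive compatible.

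Take a state with $p=y_P(\theta)\le y_A(\theta)$, and let $x=\min\{y_A(\theta),\up\}$. If $p=x$, then $\ell_\theta(p)=v(p)-w\ge\Phi(p)-w$. If $p<x$, then $p\in[L(z),z]$ for all $z\in(p,x)$. Let $z\uparrow x$ through points of differentiability. The tangents converge to the left tangent at $x$, so Step~3 gives $\ell_\theta(p)\ge\Phi(p)-w$. States with negative bias are symmetric. Thus $m^*$ loses at most $w$ in every state.

\paragraph{Step 5: Nature's guarantee.}
Fix $z\le y$. For $t\in[z,\zeta)$, let $\theta(t)$ minimize $y_P$ over the nonempty compact set $\{y_A\ge t\}$. A Borel choice exists by the measurable maximum theorem \citep[Theorem 18.19]{AB}. We have $y_P(\theta(t))=L(t)$ at each interior continuity point of $L$.

Define a prior $F$ by selecting $\theta(t)$ with density $G(z,t)/b_+(t)$ and placing the remaining mass $G(z,\zeta)$ as follows. If $b_+(\zeta)b_-(\zeta)=0$, put it on a state with $y_P=\zeta$. Such a state exists by connectedness. Otherwise choose $\theta',\theta''$ with $y_A(\theta')<\zeta<y_A(\theta'')$ such that $y_P(\theta')>\zeta$ is close to $R(\zeta)$ and $y_P(\theta'')<\zeta$ is close to $L(\zeta)$. Split the mass between them so that $y_P$ has conditional mean $\zeta$. Then $\mathbb E_Fy_P=z$, and $\mathbb E_F\Phi(y_P)$ can be made arbitrarily close to $v_y(z)$.

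Let $u$ be any convex function, and let $\ell_\theta$ support it at $y_A(\theta)$. If $u$ is differentiable at $t$, then $\ell_{\theta(t)}$ has slope at least $u'(t)$ and value at most $u(t)$ at $t$. Hence $\ell_{\theta(t)}(L(t))\le u(t)-b_+(t)u'(t)$. On the remaining mass, the conditional mean of $\ell_\theta(y_P(\theta))$ is at most $u(\zeta)$. This is clear for a single state. For two states, both lines are at most $u(\zeta)$ at $\zeta$, and the flatter line is the one evaluated above $\zeta$. So \eqref{eq:ibp} yields
\begin{equation}\label{eq:pool}
\int\ell_\theta(y_P(\theta))\,dF\le u(\mathbb E_Fy_P).
\end{equation}

For an incentive-compatible mechanism we have $u\le\Phi$. Its expected loss is therefore at least $\mathbb E_F\Phi(y_P)-\Phi(z)$, which is the loss from the constant action $z$. Thus $F$ is a pooling prior. Taking the supremum over $z$ and $y$ and using Step~4 proves (i) and (ii). If a mechanism loses at most $w$ in every state, \eqref{eq:pool} also gives $u(z)\ge v_y(z)-w$ for all $z,y\in P$. This proves (iv).

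\paragraph{Step 6: Attainment.}
Let $F^*$ be a weak limit of priors from Step~5 whose pooling losses tend to $w$. Inequality \eqref{eq:pool} passes to the limit for continuously differentiable $u$.

If $y_A$ is one-to-one, the slopes of an incentive-compatible mechanism are given by a nondecreasing selection $\sigma$ from $\partial u$, evaluated at $y_A(\theta)$. Work on a compact interval containing both ranges. Interpolate $\sigma$ linearly on increasing finite sets whose union is dense and contains the endpoints and all jumps of $\sigma$. The interpolants are continuous, nondecreasing, and converge boundedly to $\sigma$ at every point. Applying \eqref{eq:pool} to their integrals and passing to the limit gives \eqref{eq:pool} for the mechanism. So $F^*$ is a pooling prior with loss $w$. By Step~4, any such prior forms a saddle point with $m^*$. \qed

\subsection{Proof of Corollary~\ref{cor:incr}}

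Here $\hat b$ is continuous, $b_+=\max\{\hat b,0\}$ and $b_-=\max\{-\hat b,0\}$. Thus $b_+b_-=0$, and \eqref{eq:phiy} is maximized at $y=\zeta(z)$. This gives the formula. The prior $F_z$ is the one from Step~5 for this $y$, so it is pooling with variance $\phi(z)$.

Where $\hat b=0$ we have $\phi=0$. Elsewhere $\phi$ is continuously differentiable and
\begin{equation}\label{eq:ode}
\phi-\hat b\,\phi'=\hat b^2 .
\end{equation}
In both cases the tangent to $v$ at $z$ meets the parabola at $y_P(\vartheta(z))$, which proves the last claim. \qed

\subsection{Proof of Proposition~\ref{prop:sets}}

The function $u_0(x)=\max\{2|x|-1,-1/2\}$ lies below the parabola and touches it only at $\pm1$. Round its two kinks slightly to obtain a convex $C^2$ function $u_1$ with $u_0\le u_1\le x^2$. For small $\varepsilon>0$, set $u=(1-\varepsilon)u_1+\varepsilon x^2$ and $g=x^2-u$. Then $u''>0$ and $g(\pm1)=0$. Since $x^2-u_0$ equals $9/16$ at $\pm1/4$ and $1/2$ at $0$, we may assume
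\begin{equation}\label{eq:viol}
g(\tfrac14)+g(-\tfrac14)-\tfrac12g(0)>\tfrac58 .
\end{equation}

Let $\up>1$ solve $g(\up)=1$, so that $g<1$ on $[-1,\up)$. For $x\in[-1,\up]$, let $\pi(x)<x$ be the lower point at which the tangent to $u+1$ at $x$ meets the parabola. Implicit differentiation gives $\pi'=u''(x-\pi)/(u'-2\pi)>0$. Extend $\pi$ to a strictly increasing $C^1$ function on $[-1,\up+1]$ with $\pi(\up+1)=\up$. Index states by $x$ in this interval, and let $y_A=x$ and $y_P=\pi(x)$.

The function $1-g$ solves \eqref{eq:ode} on $[-1,\up]$ and vanishes at $\up$, so it equals $\phi$ there. Below $-1$, the function $v$ follows its tangent at $-1$, so $\phi\le1$. Hence $w=1$.

Let $\tilde u$ represent an optimal mechanism, and put $f=\tilde u-u$ on $[-1,\up]$. Theorem~\ref{thm:main}(iv) gives $f\ge0$, and $\tilde u\le x^2$ gives $f(-1)=0$. The bound on the principal's loss gives $bf'\le f$ almost everywhere. By Gronwall's inequality, $f=0$. So the agent's loss on $[-1,\up]$ is $g$.

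If a random set $D$ is optimal, then $g=\mathbb Eg_D$ there, where $g_D(x)=\operatorname{dist}(x,D)^2$. In particular $\pm1\in D$ almost surely. Let $a\in D$ be nearest to zero, and by symmetry suppose $a\in[0,1]$. Then
\[
g_D(\tfrac14)+g_D(-\tfrac14)-\tfrac12g_D(0)\le(a-\tfrac14)^2+\tfrac9{16}-\tfrac12a^2=\tfrac58-\tfrac12a(1-a)\le\tfrac58 .
\]
Taking expectations contradicts \eqref{eq:viol}. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}

Write $x=y_A(\theta)$, $p=y_P(\theta)$ and $b=x-p$. We also regard $b_i$ as a function of $x_i$. Reflecting the state and action in one dimension changes nothing. We may therefore assume that the bias is positive on any one interval under consideration in each dimension.

\paragraph{Sufficiency of (a).}
Let $\xi_i(s)$ start at $z_i$ and solve $\dot\xi_i=\hat b_i(\xi_i)$ until it reaches $\zeta_i(z_i)$, where it stays. The arrival time is $S_i=-\log\omega_i\le\infty$. Let $\theta_i(s)=\vartheta_i(\xi_i(s))$ for $s<S_i$, and let $\theta_i(s)$ be the last state afterward. If $s$ is a standard exponential variable, then $\theta_i(s)$ has distribution $F_{i,z_i}$. Let $F$ be the distribution of the vector $\theta(s)$.

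Let $\alpha$ be the common value of the $\alpha_i$. Define $\sigma(s)=\min\{1,(1-\alpha)e^s\}$ for $s<\max_iS_i$, and $\sigma(s)=0$ afterward. Before time $S_i$, we have $\xi_i-p_i=\sigma b_i$. After $S_i$ we have $\xi_i=p_i$, and condition (a) ensures that $\sigma b_i=0$. Hence, for almost every $s$ and at the state $\theta(s)$,
\[
\dot\xi=\xi-p=\sigma b .
\]

Take an incentive-compatible mechanism, represented by $u$. Fix a time $s$ at which $\xi$ and $u\circ\xi$ are differentiable, and put $q=u-\ell_{\theta(s)}$. The convex function $q$ is nonnegative and vanishes at $x$. Either $\xi(s)=x$, or $\dot\xi$ is a nonnegative multiple of $x-\xi(s)$. In both cases $(q\circ\xi)'(s)\le0$. Therefore
\[
\ell_{\theta(s)}(p)\le u(\xi(s))-(u\circ\xi)'(s).
\]
Integrating against $e^{-s}ds$ gives $\int\ell_\theta(p)\,dF\le u(z)\le|z|^2$. The expected loss is thus at least $\sum_i\operatorname{Var}_F(p_i)=\sum_iw_i$.

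\paragraph{Sufficiency of (b).}
Let $\delta=\ell_{\theta^0}-\ell_{\theta^1}$. Incentive compatibility gives $\delta(y_A(\theta^0))\ge0\ge\delta(y_A(\theta^1))$. Suppose $\delta(y_P(\theta^0))>0>\delta(y_P(\theta^1))$. A common point of the two segments would then have to equal both $y_A(\theta^0)$ and $y_A(\theta^1)$, which is impossible. So the principal weakly prefers the same one of the two lotteries in both states. Its loss in one of them is at least $|y_P(\theta^1)-y_P(\theta^0)|^2/4=\sum_iw_i$.

\medskip
For necessity, assume from now on that $W=\sum_iw_i$.

\paragraph{Step 1: A dual certificate.}
For a function $\psi$ on $\R^n$, let $T\psi(\theta)=\psi(x)-b\cdot\nabla\psi(x)$. This is its tangent at $x$, evaluated at $p$. Put $v(x)=\sum_iv_i(x_i)$. By the proof of Corollary~\ref{cor:incr}, $v_i$ is continuously differentiable wherever $b_i\ne0$. Its slopes are bounded, so $Tv_i$ is continuous. Also $Tv_i\ge p_i^2$, with equality when $x_i\in P_i$.

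Let $B$ be a closed ball around the origin with $\prod_iP_i$ in its interior. Let $\mathcal C$ consist of the functions $\psi=g+\kappa v$, with $g$ convex and $C^1$ and $\kappa\ge0$, whose subgradients on $y_A(\Theta)$ lie in $2B$. The tangents to such a $\psi$, lowered by $\max_{z\in B}(\psi(z)-|z|^2)$, lie below the paraboloid. They form an incentive-compatible mechanism. Hence the continuous function
\[
\Delta_\psi(\theta,z)=|p|^2-T\psi(\theta)+\psi(z)-|z|^2
\]
has maximum at least $W$ on $\Theta\times B$.

These functions form a convex set. Separate it from the open convex set of continuous functions with maximum below $W$. This yields a probability measure on $\Theta\times B$ under which $\int\Delta_\psi\ge W$ for all $\psi\in\mathcal C$. Call its marginals $F$ and $\nu$. Since $\Delta_v\le W$, we have $Tv_i=p_i^2$ almost surely under $F$, and $z_i$ maximizes $\phi_i$ almost surely under $\nu$.

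The linear functional
\[
\Lambda(\psi)=\int\psi\,d\nu-\int T\psi\,dF
\]
is therefore minimized over $\mathcal C$ at $v$. Testing $(1\pm\varepsilon)v$ and $\varepsilon g$ gives $\Lambda(v)=0$ and $\Lambda(g)\ge0$ for every convex $C^1$ function $g$. In particular, $\Lambda$ vanishes on affine functions. Smoothing the positive part of an affine $\ell$ on $\{\ell>0\}$ gives
\begin{equation}\label{eq:hinge}
\int\ell(z)^+\,d\nu\ \ge\ \int\ell(p)\,\one\{\ell(x)>0\}\,dF .
\end{equation}

\paragraph{Step 2: No overlapping dimension.}
Take all biases positive. Each $v_k$ is the chord over $P_k$. So $\nu$ is concentrated at the center $z$ of $\prod_kP_k$, and each $\theta_k$ is uniform on $\{0,1\}$ under $F$. In the coordinate $\tilde x_k=(x_k-\up_k)/(\up_k-\lp_k)$, the principal's ideal action is $-1$ or $0$. The agent's is $A_k$ or $B_k$, with $0\le A_k<B_k$.

Label a pair of dimensions so that $A_j\le A_i$. Choose $\eta\in(0,1]$ with $A_j\le\eta A_i<B_j$, and let $\ell=\tilde x_j-\eta\tilde x_i$. Then $\ell(z)\le0$. If $\theta_j=0$, then $\ell(x)\le0$. If $\theta_i=\theta_j=1$, then $\ell(p)=0$. If $(\theta_i,\theta_j)=(0,1)$, then $\ell(x)$ and $\ell(p)$ are positive. By \eqref{eq:hinge} this last event is null, so $\theta_i=\theta_j$ almost surely.

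Thus $F$ is uniform on $\{\theta^0,\theta^1\}$. If the segments in (b) were disjoint, an affine $\ell$ would be positive on one and negative on the other. Choosing its sign so that $\ell(z)\le0$ would violate \eqref{eq:hinge}. So (b) holds.

\paragraph{Step 3: One overlapping dimension.}
Let $j$ be overlapping, and let $C_j$ be the intersection of the two ranges. Let $M_j$ be the set of interior points of $C_j$ where $b_j\ne0$. A hat on $x_j$ or $z_j$ denotes projection onto $C_j$. An endpoint of $C_j$ is an \emph{entry} if the bias there points strictly into $C_j$. Every maximizer of $\phi_j$ projects into $M_j$ or onto an entry.

Suppose $c=y_{A,j}(0)$ is an entry. By \eqref{eq:ode}, $\phi_j(z)=(z-\lp_j)(\beta-z)$ on $[\lp_j,c]$, where $\beta>c$ because $\phi_j(c)>0$. So at most one maximizer lies in this interval. For such a maximizer,
\begin{equation}\label{eq:alpha}
\alpha_j(z)=\frac{c-z}{c-\lp_j}<\frac12 .
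\end{equation}
Maximizers that lie in $C_j$ have $\alpha_j=0$.

Let $h_j(c)\ge0$ be the slack in \eqref{eq:hinge} for $\ell=x_j-c$. It is right-continuous in $c$. Writing each $v_i$ as an affine function plus a mixture of hinges gives $\Lambda(v_i)=\int h_i\,dv_i'\ge0$. These terms sum to $\Lambda(v)=0$, so each vanishes. The function $v_j$ is not affine on any subinterval of $C_j$, since its tangents there meet the parabola at distinct values of $p_j$. Hence $h_j=0$ on $[\min C_j,\max C_j)$. This has two consequences.

First, $x_j$ has no atom in $M_j$ under $F$, because $h_j$ jumps by $-b_j(c)F(x_j=c)$ at $c$.

Second, $\Lambda(f(x_j))=0$ for every $f\in\mathcal T_j$, where $\mathcal T_j$ is the set of $C^1$ functions that are affine on each side of $C_j$. For $C^2$ functions this follows by integrating $h_j$ against $f''$, and the general case follows by approximation. Let $\mathcal T_j^0\subset\mathcal T_j$ consist of the functions that are constant on each side of $C_j$. For a non-overlapping dimension $i$, let $\mathcal T_i$ be the affine functions.

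\paragraph{Step 4: A product identity.}
For $i\ne j$, $f\in\mathcal T_i$ and $g\in\mathcal T_j^0$, we claim that
\begin{equation}\label{eq:prod}
\int f(z_i)g(z_j)\,d\nu=\int\big[g(x_j)\,Tf-f(x_i)\,b_j\,g'(x_j)\big]dF .
\end{equation}
This says $\Lambda(fg)=0$. By linearity and approximation, we may take $f$ convex and $g$ nondecreasing with values in $[0,1]$.

Let $H'=g$. The function $H(x_j+\varepsilon f(x_i))$ is convex for $\varepsilon\ge0$, and $\Lambda$ vanishes on it at $\varepsilon=0$. Differentiating at $0$ gives $\Lambda(fg)\ge0$. The same argument with $H'=g-1$ and $H(x_j-\varepsilon f(x_i))$ gives $\Lambda(f(1-g))\ge0$. The two terms sum to $\Lambda(f)=0$, which proves the claim.

Bounded limits in \eqref{eq:prod} give two further facts for overlapping $i$. Suppose $b_i>0$ at $\theta_i=0$, and put $c=y_{A,i}(0)$. Let $f\to(c-x_i)^+$, smoothed inside $C_i$. Then
\begin{equation}\label{eq:entry}
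\int g(x_j)\one\{\theta_i=0\}\,dF=\int\alpha_i(z_i)\one\{z_i<c\}\,g(z_j)\,d\nu .
\end{equation}
With $g=1$ this uses only Step~3, so it holds even if $i$ is the only overlapping dimension.

Suppose next that $b_i>0$ at $\theta_i=1$. Let $f\to(x_i-\up_i)^+$, again smoothed inside $C_i$. The left side of \eqref{eq:prod} tends to zero, and $Tf\to(p_i-\up_i)\one\{x_i\ge\up_i\}\le0$. Taking $g=1$ shows that this limit vanishes almost surely, so $x_i\ge\up_i$ occurs only at $\theta_i=1$. For general $g$ we get $\int(x_i-\up_i)^+b_jg'\,dF=0$. Hence
\begin{equation}\label{eq:exit}
F(x_i\ge\up_i,\ x_j\in M_j)=0 .
\end{equation}

We will also use \emph{ramps}. Let $(c_0,c_1)$ be a component of $M_j$ with $b_j>0$, and let $c\in[c_0,c_1)$ satisfy $b_j(c)>0$. A ramp at $c$ equals $1$ on $(c_0,c]$, falls linearly to $0$ on $[c,c+\delta]\subset[c_0,c_1)$, and then stays at $0$. On $(-\infty,c_0]$ it equals $1$ if $c_0$ is an entry, and $0$ otherwise. By smoothing, \eqref{eq:prod} holds for ramps with $g'=-\delta^{-1}\one_{(c,c+\delta)}$. The corners do not matter because there are no atoms in $M_j$. When $b_j(c_0)=0$, the jump at $c_0$ contributes nothing because $b_j(x)\le x-c_0$.

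\paragraph{Step 5: Overlapping and non-overlapping dimensions cannot coexist.}
Suppose $j$ is overlapping and $i$ is not, with $b_i>0$. Choose a component $(c_0,c_1)$ of $M_j$ such that $\hat z_j$ lies in it, or at its entry, with positive probability. Let $c$ be the first point of the support of $\hat z_j$ in $[c_0,c_1)$. Then $b_j(c)>0$.

For a ramp $g$, apply \eqref{eq:prod} with $f=1$ and with $f=x_i-\up_i$. In the second case, use $x_i\ge\up_i$, $p_i\ge\lp_i$ and $z_i=(\lp_i+\up_i)/2$. This gives
\begin{equation}\label{eq:mixed}
\int g\,dF+\int|b_jg'|\,dF=\int g\,d\nu\le2\int g\,dF .
\end{equation}
If $c>c_0$, ramps that end before $c$ show that $x_j$ has no mass in $(c_0,c)$, and none at $c_0$ if it is an entry. Now use ramps at $c$.

If $F(x_j=c)=0$, then \eqref{eq:mixed} gives
\[
\delta^{-1}\Big(\min_{[c,c+\delta]}b_j\Big)F(c<x_j<c+\delta)\le F(c<x_j<c+\delta).
\]
For small $\delta$ this probability must be zero. Then $\int g\,d\nu=0$, contrary to the choice of $c$. If $F(x_j=c)>0$, then $c$ is an entry. Letting $\delta\to0$ gives $\nu(z_j\le c)\le2F(x_j=c)$. This contradicts \eqref{eq:alpha} and \eqref{eq:entry}, the latter applied in dimension $j$ with $g=1$.

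\paragraph{Step 6: The first atoms agree.}
We may now assume that all dimensions overlap. Suppose $\nu$ gives positive mass to a maximizer $z_i^0<y_{A,i}(0)$, and let $\alpha=\alpha_i(z_i^0)>0$. Let $\rho$ be the distribution of $\hat x_j$ under $F$ restricted to $\{\theta_i=0\}$. By \eqref{eq:entry}, $\rho$ is $\alpha$ times the distribution of $\hat z_j$ under $\nu$ restricted to $\{z_i=z_i^0\}$.

In \eqref{eq:prod}, take nonincreasing $f\in\mathcal T_i^0$ converging to $\one\{x_i\le y_{A,i}(0)\}$. Then $Tf\ge f$. For $g\ge0$ we obtain
\begin{equation}\label{eq:rho}
\int(g-b_jg')\,d\rho\le\alpha^{-1}\int g\,d\rho .
\end{equation}

Suppose $\rho$ charges a component $(c_0,c_1)$ of $M_j$. Let $c$ be the infimum of its support in that component. This point maximizes $\phi_j$, so $b_j(c)>0$. If $c=c_0$, there is no maximizer below this entry, and \eqref{eq:entry} gives $\rho(\{c_0\})=0$. In that case use a ramp at $c$. If $c>c_0$, modify the ramp so that it rises from $0$ to $1$ inside the $\rho$-null interval $(c_0,c)$. In both cases \eqref{eq:rho} forces $\rho((c,c+\delta))=0$ for small $\delta$, as in Step~5. Since $\rho$ has no atom at $c$, this is a contradiction.

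So $\rho$ is carried by the entries of $C_j$. Each such entry that $\rho$ charges is an atom of $F$, and hence comes from a maximizer $z_j^0$ outside $C_j$. Applying \eqref{eq:entry} in both orders shows that the pair of entries has $F$-mass
\[
\alpha_i(z_i^0)\,\nu(z_i=z_i^0,z_j=z_j^0)=\alpha_j(z_j^0)\,\nu(z_i=z_i^0,z_j=z_j^0).
\]
We conclude that $\alpha_i(z_i)=\alpha_j(z_j)$ almost surely under $\nu$. Moreover, under $F$ one coordinate is at an entry only if the other is too. The mass of each pair of entries is at most half its mass under the distribution of $(\hat z_i,\hat z_j)$.

\paragraph{Step 7: The last atoms are ordered.}
For every $\psi\in C^1(C_i\times C_j)$,
\begin{equation}\label{eq:transport}
\int\psi(\hat z_i,\hat z_j)\,d\nu=\int\big[\psi-\one_{M_i}b_i\,\partial_i\psi-\one_{M_j}b_j\,\partial_j\psi\big](\hat x_i,\hat x_j)\,dF .
\end{equation}
For products this follows from \eqref{eq:prod} by composing with smooth approximations of the two projections. It extends to all $\psi$ because polynomials are dense in $C^1(C_i\times C_j)$.

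Suppose $b_i>0$ at $\theta_i=1$. Let $I$ be the component of $M_i$ that ends at $\up_i$, and put $s(x_i)=\int_{x_i}^{\up_i}dt/b_i(t)$. Let $J$ be any component of $M_j$, with $b_j>0$. Let $r$ be an antiderivative of $1/b_j$ on $J$, and let $\bar r\le\infty$ be its supremum. Include in $I$ its upper endpoint, and include in $I$ and $J$ their entries, if any. If the lower endpoint of $I$ has zero bias, then $s\to\infty$ there. Likewise $r\to-\infty$ at a lower endpoint of $J$ with zero bias.

Take compactly supported nonnegative $C^1$ functions $k$ on $[0,\infty)$ and $\gamma$ on $(-\infty,\bar r)$, with $k+k'\le0$. Extend $\gamma$ by zero, and define
\[
\psi=k(s(x_i))\,\gamma\big(r(x_j)+s(x_i)\big)
\]
on $I\times J$ and $\psi=0$ elsewhere. This function is $C^1$. In the interior of $I\times J$, the integrand on the right of \eqref{eq:transport} equals $(k+k')\gamma\le0$. By \eqref{eq:exit} and Step~6, the only other point of $I\times J$ that $F$ can charge is the pair of entries. It contributes at most half of the left side. Hence $\int\psi\,d\nu=0$.

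Countably many choices of $k$ and $\gamma$ now show that $r(\hat z_j)+s(\hat z_i)\ge\bar r$ almost surely on $\{\hat z_i\in I,\ \hat z_j\in J\}$. With $\alpha$ denoting the common first atom, this says
\[
\omega_j(z_j)=(1-\alpha)e^{-(\bar r-r(\hat z_j))}\ \ge\ (1-\alpha)e^{-s(\hat z_i)}=\omega_i(z_i).
\]
A last state with nonzero bias arises only in this way or in its reflection. There are countably many components, so $\nu$-almost every $z$ satisfies (a). \qed

\subsection{Proof of Corollary~\ref{cor:const}}

Discard the zero biases and reflect so that all $\lambda_i>0$. Dimension $i$ is overlapping exactly when $\lambda_i<1$. In that case $\phi_i$ has the unique maximizer $\lambda_i(1-\frac12e^{1-1/\lambda_i})$. Thus $\alpha_i=\frac12e^{1-1/\lambda_i}$, which is strictly increasing in $\lambda_i$. So (a) holds exactly when the $\lambda_i$ are equal and less than one. If all $\lambda_i\ge1$, the two segments in (b) are parallel to $(\lambda_1,\dots,\lambda_n)$ and start at $(0,\dots,0)$ and $(1,\dots,1)$. They intersect exactly when the $\lambda_i$ are equal. \qed

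\end{document}
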